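\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\La}{\varLambda}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gh}{\widehat{\gamma}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Elastic relaxation of quasicrystals]
{Elastic relaxation of quasicrystals \\[1mm] and pure point diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

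\begin{abstract}
We prove that the Penrose, Ammann--Beenker and icosahedral Ammann--Kramer
quasicrystals keep their pure point diffraction when their atoms relax under
interatomic forces. The interaction may be nonlinear. It has finite range, is
stable, and is invariant under inversion, as radial pair potentials are.
Stable equilibria persist when the interaction is perturbed. Moreover, every
equilibrium with uniformly small strain is an affine image of a continuous
equivariant deformation of the ideal point set, although no recurrence is
assumed of it. Without inversion symmetry, arbitrarily weak forces can remove
all Bragg peaks of the Penrose point set outside a single line. The proof
combines inflation with homogenisation, and applies to all centrosymmetric
self-similar Delone sets whose force fields diffract weakly enough near the
origin.
\end{abstract}

\maketitle

\section{Introduction}

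Regular model sets are the standard idealisation of quasicrystals, and their
diffraction is pure point \cite{BG,Sch}. The atoms of a material do not sit
exactly on such a set. Atoms in different environments feel different forces,
and they move until these forces balance. This paper asks whether the Bragg
peaks survive that relaxation.

Baake and Lenz \cite{BL}, extending \cite{Hof,BD}, showed that pure point
diffraction is preserved by each deformation
\begin{equation}\label{deform}
   x \;\longmapsto\; x+q(\La-x), \qquad x\in\La,
\end{equation}
where $q$ is continuous on the hull of $\La$. In their theory, $q$ is given.
Mechanics provides no such function. It provides a nonlinear elliptic system
for the positions, in which a force with wave vector $k$ causes a displacement
that is larger by a factor of order $|k|^{-2}$. The wave vectors of a
quasicrystal accumulate at $0$, and the amplitudes decay slowly because windows
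have sharp boundaries. So, small strains can add up to unbounded displacements.
In one dimension, this effect is known from the work of Aubry, Godr\`eche and
Luck \cite{AGL}.

We show that it does not occur for the classical quasicrystals in two and three
dimensions, and that the reason is inversion symmetry. Informally, our results
read as follows.

\smallskip\noindent
{\bf Result.} {\it Let $\La$ be the vertex set of a Penrose, Ammann--Beenker or
icosahedral Ammann--Kramer tiling. Suppose that $\La$ is a stable equilibrium of
an inversion invariant interaction of finite range, and perturb the interaction
slightly within this class. Then, there are equilibria whose bond vectors are
uniformly close to those of $\La$. Each of them is an affine image of a
deformation\/ \eqref{deform}, and hence pure point diffractive. Without inversion
invariance, this is false for the Penrose tiling.}
\smallskip

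The precise statements are Theorems~\ref{main}, \ref{model} and~\ref{counter}.
Only local conditions are imposed on the relaxed configuration. For the Penrose
tiling, the matching rules and the balance of forces together enforce pure point
diffraction, even though the shapes of the tiles may vary from place to place.

\smallskip

Earlier stability results concern other deformations. Clark and Sadun \cite{CS}
and Kellendonk and Sadun \cite{KS} analysed changes of shape that keep finite
local complexity, which relaxation need not do. Modulations that are almost
periodic by assumption are treated in \cite{LLRSS}, and pure point diffraction is
characterised by almost periodicity in \cite{LSS}. Here, almost periodicity is
the property to be proved.

In the language of homogenisation, we need bounded correctors. These were
constructed by Kozlov \cite{Koz} for smooth quasiperiodic coefficients, and by
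Armstrong, Gloria and Kuusi \cite{AGK} under a quantitative form of uniform almost
periodicity. Coefficients derived locally from an aperiodic tiling do not in
general have either property. For the Penrose tiling, qualitative homogenisation
is known through the invariance principle of Telcs \cite{Tel}.

\smallskip

Our proof has three steps. First, inversion symmetry cancels the leading term of
the diffraction of a force field near $k=0$. This is a form of hyperuniformity,
compare \cite{OSST,BH}, and the term that cancels is a Hadwiger invariant of the
kind that governs bounded remainder sets \cite{GL}. Second, inflation makes this
estimate uniform over all scales. It can then be iterated, with only qualitative
homogenisation as further input. This is the main new step. The idea of
controlling correctors by the spectral measure of the force near zero energy is
taken from stochastic homogenisation, see \cite{GNO}. Third, a Liouville argument
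in the manner of Avellaneda and Lin \cite{AL} and of Moser and Struwe \cite{MS}
shows that there are no further equilibria.

We work at zero temperature and with a fixed tiling as reference. We do not claim
that the equilibria minimise the energy among all point sets.

\smallskip

Section~\ref{gen} fixes the setting, and Section~\ref{hom} collects what we need
from homogenisation. The linear problem is solved in Section~\ref{lin}, and the
abstract stability theorem follows in Section~\ref{abs}. Its hypothesis is
verified for model sets in Section~\ref{mod}. Section~\ref{pen} treats the Penrose
tiling, including the counterexample, and Section~\ref{fur} adds some
consequences.

\section{Generalities on Delone dynamical systems and interactions}\label{gen}

Let $d\ge2$. We write $B_r(t)$ for a closed ball in $\RR^d$, and $B_r=B_r(0)$. Let
$\Om$ be a minimal dynamical system of Delone sets of finite local complexity in
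$\RR^d$, with transversal $\varXi=\{\La\in\Om:0\in\La\}$. See \cite{BG} for these
notions.

\begin{definition}
The system $\Om$ is\/ {\em self-similar} if there are $\lambda>1$ and a map
$\varTheta\colon\Om\to\Om$ such that $\varTheta\La$ is derived from $\lambda\La$ by
a fixed, translation equivariant local rule. It is\/ {\em centrosymmetric} if
$-\La\in\Om$ for all $\La\in\Om$.
\end{definition}

We assume both properties up to the end of Section~\ref{abs}. By minimality,
$\varTheta$ is onto. Summing a geometric series gives a constant $c_0$ such that
$\varTheta^n\La\cap B_r(t)$ is determined by
$\lambda^n\La\cap B_{r+c_0\lambda^n}(t)$. Patches of radius at most $\lambda^n$
thus come from patches of radius $1+c_0$, and these occur with bounded gaps.
Hence, $\Om$ is {\em linearly repetitive}: for some $c$ and all $r\ge1$, each patch
of radius $r$ occurs in each ball of radius $cr$ of each $\La\in\Om$. In
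particular, $\Om$ is uniquely ergodic \cite{LP}. We scale the density to $1$, give
$\varXi$ the probability measure defined by the patch frequencies, and denote the
norm of $L^2(\varXi)$ by $\|\cdot\|$.

A function $f$ on $\varXi$ induces a field $f(x):=f(\La-x)$ on each $\La\in\Om$.
It is {\em $r$-local} if $f(\La)$ only depends on $\La\cap B_r$, and {\em local} if
this holds for some $r$. For $r$-local $f$ with $r\ge1$, linear repetitivity gives
\begin{equation}\label{LR}
  C^{-1}\sum_{x\in\La\cap B_r(t)}|f(x)|^2 \;\le\; r^d\,\|f\|^2 \;\le\;
  C\sum_{x\in\La\cap B_{Cr}(t)}|f(x)|^2
\end{equation}
for all $\La$ and $t$. Indeed, the patch in $B_{2r}(t)$ has disjoint copies with
density at least $C^{-1}r^{-d}$, and a patch that maximises the left sum occurs in
$B_{2cr}(t)$. The same argument applies to locally derived functions on $\RR^d$,
with integrals and mean squares.

\smallskip

Fix a range $\rho$ that exceeds three times the covering radius. Let $\cN$ be the
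finite set of non-zero difference vectors of length at most $\rho$, and put
$E=(\RR^d)^{\cN}$. Fields with values in $E$ are called {\em bond fields}. For
$u\colon\La\to\RR^d$, set
\[
   (Du)_b(x)\;=\;u(x+b)-u(x)\quad\text{if } x+b\in\La,
\]
and $(Du)_b(x)=0$ otherwise. This defines bounded operators on $\ell^2(\La)$ and on
$L^2(\varXi)$, whose adjoints are given by one and the same local formula $D^*$.
For a matrix $M$, let $[M]$ be the local bond field $D(x\mapsto Mx)$.

Points with adjacent Voronoi cells are joined by a bond. By mollifying the step
function that $u$ defines on these cells, one transfers the Poincar\'e inequality
and the Rellich theorem from $\RR^d$ to $\La$. We use both freely.

\begin{fact}\label{round}
If $\eta>0$ is small and $y\colon\La\to\RR^d$ satisfies $|D(y-\id)|\le\eta$, then
$y$ is injective, $y(\La)$ is a Delone set, and $y(\La)-y(x)$ determines $\La-x$.
\end{fact}
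\begin{proof}
The map $y-\id$ is $C\eta$-Lipschitz, so $y$ extends to a bi-Lipschitz
homeomorphism of $\RR^d$. The finitely many short difference vectors are recovered
by rounding, and the bond graph is connected.
\end{proof}

Inversion acts on $E$ by $(\iota e)_b=-e_{-b}$. A vector field $q$ and a bond field
$F$ on $\varXi$ are called {\em symmetric} if $q(-\La)=-q(\La)$ and
$F(-\La)=\iota F(\La)$, respectively. The operators $D$ and $D^*$ preserve
symmetry, and each $[M]$ is symmetric.

\begin{definition}
An\/ {\em interaction} is a function $V\colon\varXi\times E\to\RR$ that is local in
the first variable and $C^2$ in the second. It is\/ {\em symmetric} if
$V(-\La,\iota e)=V(\La,e)$. A map $y\colon\La\to\RR^d$ is an\/ {\em equilibrium} if
$D^*V'(Dy)=0$, where $V'$ is the derivative in $e$.
\end{definition}

The last equation says that the formal energy $\sum_x V(\La-x,Dy(x))$ is stationary
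in each $y(x)$. A radial pair potential $\phi$ gives the symmetric interaction
$\frac12\sum_{b\in\La\cap\cN}\phi(|e_b|)$. The following is the usual notion of
phonon stability, compare \cite{HO}.

\begin{definition}
A continuous field $A$ of self-adjoint maps of $E$ is\/ {\em stable}, with constant
$\kappa\in(0,1]$, if $|A|\le1/\kappa$ and
\[
   \sum_{x\in\La}A(x)Du(x)\cdot Du(x)\;\ge\;\kappa\sum_{x\in\La}|Du(x)|^2
\]
for all $\La\in\Om$ and all finitely supported $u$.
\end{definition}

Up to Proposition~\ref{nonlin}, we fix a local stable $A$ with
$A(-\La)=\iota A(\La)\iota$, and put $L=D^*\!AD$. {\em Constants $C$ depend on $A$
only through $\kappa$.} They may also depend on $\Om$, on $\rho$ and on the
exponents chosen in Section~\ref{lin}.

Cutting off local fields to large balls shows that
$\langle ADq,Dq\rangle\ge\kappa\|Dq\|^2$ on $L^2(\varXi)$. Let $\cG$ be the closure
of the range of $D$ in $L^2(\varXi)$. For each square integrable bond field $F$,
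the Lax--Milgram lemma gives a unique $TF\in\cG$ with
\[
    D^*\!A\,TF\;=\;D^*F,\qquad\text{and}\qquad \|TF\|\le\|F\|/\kappa .
\]

\section{Homogenisation}\label{hom}

The methods of this section are standard \cite{JKO,AL}. We give the proofs because
our operators are discrete systems that are coercive only after summation.

Put $w_M=-T(A[M])$ and $X_M=A([M]+w_M)$, so that $D^*X_M=0$. The formula
\[
  \bar AM\cdot M'\;=\;\langle X_M,[M']\rangle\;=\;\langle X_M,[M']+w_{M'}\rangle
\]
defines a self-adjoint tensor with $|\bar A|\le C$. Let
$\bar L=-\operatorname{div}\bar A\nabla$.

We fix a typical $\La_\circ\in\varXi$. This means that, on $\La_\circ$, one has
$D^*X_M=0$ and $w_M=D\chi_M$ for fields $\chi_M$ that are linear in $M$, and that
the ergodic theorem holds for the countably many functions used below. The fields
$\chi_M$ exist because elements of $\cG$ almost surely sum to zero along all closed
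paths.

For fields on $\La_\circ$, let $\langle f,g\rangle_R=R^{-d}\sum_x f(x)\cdot g(x)$.
Along a sequence $R\to\infty$, we write $f_R\rightharpoonup f$ if the $f_R$ are
bounded in the associated norms and $\langle f_R,v(\cdot/R)\rangle_R\to\int f\cdot v$
for all $v\in C_c$. We write $f_R\to f$ if the step functions on the Voronoi cells
of $\La_\circ/R$ converge in $L^2_{\rm loc}$. Both notions are also used locally.
On bounded sets, strong convergence implies weak convergence, and the pairing of a
weakly and a strongly convergent sequence converges. If $f_R$ and $RDf_R$ are
bounded, a subsequence converges strongly to some $f$ with
$\|\nabla f\|_2\le C\liminf\|RDf_R\|_R$.

\begin{lemma}\label{test}
For $v\in C_c^\infty(\RR^d,\RR^d)$, there are fields $v_R\to v$, supported in
$R\operatorname{supp}v$, such that\/ $\limsup\|RDv_R\|_R\le C\|\nabla v\|_2$ and
\[
   R^2\langle ADu_R,Dv_R\rangle_R\;\longrightarrow\;\int u\cdot\bar Lv
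\]
whenever, near the support of $v$, one has $u_R\to u$ and $RDu_R$ is bounded.
Moreover, $\int v\cdot\bar Lv\ge C^{-1}\|\nabla v\|_2^2$.
\end{lemma}
\begin{proof}
Approximate $w_M$ in $L^2(\varXi)$ by $Dq$ with $q$ local, and apply the ergodic
theorem and the Poincar\'e inequality to $\chi_M-q$. This shows that
$R^{-1}(\chi_M-c_{M,R})\to0$ for suitable constants. Let $M$ run through the
elementary matrices, write $\nabla v=\sum_M a_MM$, and put
\[
   v_R(x)\;=\;v(x/R)+R^{-1}\sum_M a_M(x/R)\,(\chi_M(x)-c_{M,R}).
\]
Then, $RDv_R=\sum_M a_M(\cdot/R)([M]+w_M)+o(1)$ in norm, which gives the bound on
$RDv_R$. For $a=a_M(\cdot/R)$, we have $\langle X_M,D(au_R)\rangle_R=0$. By the
product rule,
\[
  \langle aX_M,RDu_R\rangle_R\;=\;-R^{-d}\sum_x\sum_{b:\,x+b\in\La_\circ}
  R\big(a(x+b)-a(x)\big)\,X_{M,b}(x)\cdot u_R(x+b).
\]
By the ergodic theorem, this tends to $-\int u\cdot(\bar AM)\nabla a_M$. Summation
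over $M$ gives the limit. The last claim follows from stability, with $u_R=v_R$.
\end{proof}

\begin{coro}\label{calculus}
Let $\varPhi$ be continuous on $[0,\infty)$ and vanish at infinity. If
$f_R\rightharpoonup f$, then $\varPhi(R^2L)f_R\to\varPhi(\bar L)f$.
\end{coro}
\begin{proof}
Both $u_R=(1+R^2L)^{-1}f_R$ and $RDu_R$ are bounded. By Lemma~\ref{test}, each limit
point of $u_R$ solves $u+\bar Lu=f$ in $L^2(\RR^d)$. This proves the claim for
$(1+t)^{-1}$, hence for its powers, whose span is uniformly dense.
\end{proof}

For a field $w$ on any $\La\in\Om$, let $Z_0(w,R)$ and $Z_1(w,R)$ be the infima of
\[
   \Big(R^{-d}\sum_{x\in\La\cap B_R}|w(x)-l(x)|^2\Big)^{1/2}
\]
over the constant and over the affine maps $l$, respectively.

\begin{lemma}\label{flat}
There are $\theta\in(0,\frac18)$ and $\delta_0>0$, which depend on $A$ only through
$\kappa$, and a radius $R_0$, with the following property. If $D^*(ADw-G)=0$ on some
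$\La\in\Om$, where $|G|\le\delta_0|Dw|$ pointwise, then, for all $R\ge R_0$,
\[
   Z_0(w,\theta R)\le\theta^{1/2}Z_0(w,R)\qquad\text{and}\qquad
   Z_1(w,\theta R)\le\theta^{3/2}Z_0(w,R).
\]
\end{lemma}
\begin{proof}
Let $\delta_0\le\kappa/2$, and consider any sequence of solutions with $R\to\infty$.
We may assume that $Z_0(w,R)=1$, with optimal constant $0$. Let $\chi$ be a cutoff
that is $1$ on $B_{2R/3}$ and $0$ outside $B_{3R/4}$, with slope $O(1/R)$. Test the
equation with $\chi^2w$ and apply stability to $\chi w$. Commuting $\chi$ with $D$
costs $O(1/R)$, so that
\[
   (\kappa-\delta_0)\,\|RD(\chi w)\|_R^2\;\le\;C\,\|RD(\chi w)\|_R+C .
\]
Hence, $RDw$ is bounded on $B_{3R/5}$.

By linear repetitivity, we can move the patch $\La\cap B_{2R}$, together with $w$
and $G$, into $\La_\circ$, at a distance $O(R)$ from the origin. Along a
subsequence, the rescaled centres converge to some $z$, and $w\to u$ on
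$B_{1/2}(z)$. Lemma~\ref{test} gives
$|\int u\cdot\bar Lv|\le C\delta_0\|\nabla v\|_2$ for test functions in this ball.
Thus, $u=u_1+u_2$, where $u_1\in H^1_0$ has norm at most $C\delta_0$ and
$\bar Lu_2=0$. By interior regularity, the $C^2$ norm of $u_2$ on $B_{1/4}(z)$ is at
most $C$. Therefore,
\[
   \limsup Z_j(w,\theta R)\;\le\;C(\theta^{j+1}+\delta_0\theta^{-d/2}),
   \qquad j=0,1 .
\]
Choose first $\theta$ and then $\delta_0$ so that this is less than
$\theta^{j+1/2}$. Then, there is no sequence of counterexamples with $R\to\infty$.
\end{proof}

\section{Diffraction of force fields and the linear problem}\label{lin}

For a local field $g$, let $\gh_g$ be the diffraction measure of
$\omega_g=\sum_{x\in\La}g(x)\delta_x$, summed over the components of $g$. It does
not depend on $\La$, and the mean of $|\psi*\omega_g|^2$ equals
$\int|\widehat\psi|^2\dd\gh_g$ for $\psi\in C_c(\RR^d)$. A narrow bump $\psi$ gives
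\begin{equation}\label{trivial}
    \gh_g(B_t)\;\le\;C(1+t)^d\,\|g\|^2 .
\end{equation}

\begin{definition}
The system $\Om$ has\/ {\em property (H)} if there is a $\beta>1+d/2$ such that
$\gh_{D^*F}(B_t)=O(t^{2\beta})$ as $t\to0$, for each symmetric local bond field $F$.
\end{definition}

We assume (H) in this section and the next. The implied constant may depend on $F$
in any way. Self-similarity improves this to a uniform bound.

\begin{lemma}\label{uniform}
Let $g$ be $r$-local, with $r\ge1$ and $\gh_g(B_t)=O(t^{2\beta})$ as $t\to0$. Then,
one has $\gh_g(B_t)\le C(rt)^{2\beta}\|g\|^2$ for all $t>0$.
\end{lemma}
\begin{proof}
We may take $r=\lambda^n$ and, by \eqref{trivial}, $\eps:=rt\le1$. Write
$\La=\varTheta^n\La'$, and assign each point of $\La$ to the nearest point of
$r\La'$, with ties broken lexicographically. The part of $\omega_g$ assigned to $rz$
only depends on the patch of $\La'$ around $z$ of some fixed radius, independent of
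$n$. Split $\La'$ into finitely many sets $\La'_j$ according to this patch. Then,
\[
   r^{-d}\sum_{x\in\La}g(x)\,\delta_{x/r}\;=\;\sum_j m_j*\delta_{\La'_j},
\]
where the measures $m_j$ are supported in a fixed ball. By \eqref{LR} and the
Cauchy--Schwarz inequality, their total variation is at most $C\|g\|$.

Let $(\sigma_{ij})$ be the diffraction matrix of the sets $\La'_j$, which depends on
neither $n$ nor $g$. For tuples $f=(f_j)$ of continuous functions, define seminorms
by
\[
   N_\eps(f)^2\;=\;\sum_{i,j}\int_{B_\eps}f_i\cdot\overline{f_j}\dd\sigma_{ij}.
\]
Then, $N_\eps(f)\le C\sup_{B_\eps}|f|$ and $\gh_g(B_t)=N_\eps(\widehat m)^2$. Let $P$
be the Taylor polynomial of $\widehat m$ of degree $\lceil\beta\rceil$ at $0$. Its
coefficients are bounded by $C\|g\|$, and
$N_\eps(\widehat m-P)\le C\eps^\beta\|g\|$.

By the assumption on $g$, the quantity $\sup_{\eps\le1}\eps^{-\beta}N_\eps(P)$ is
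finite. The tuples of polynomials of degree at most $\lceil\beta\rceil$ with this
property form a fixed finite-dimensional space, on which that quantity is a
seminorm. It is thus bounded by a fixed multiple of the largest coefficient.
\end{proof}

Fix exponents $d/2<s<s_1<\beta-1$ and an integer $m$ with $2m>\max(\beta,d)$. Put
$\ell^2=4|\cN|/\kappa$, so that $0\le L\le\ell^2$. We use the filters
\[
   p_n(t)\;=\;\Big(\frac{\sin n\varphi}{n\sin\varphi}\Big)^{2m},
   \qquad t=\ell^2\sin^2\varphi .
\]
Each $p_n$ is a polynomial of degree less than $mn$. On $[0,\ell^2]$, it satisfies
\begin{equation}\label{filter}
   0\le p_n(t)\le\min\big(1,(\ell^2/n^2t)^m\big)\qquad\text{and}\qquad
   1-p_n(t)\le Cn^2t .
\end{equation}
Also, $p_n(t)-\varPhi(n^2t)\to0$ uniformly there, where
$\varPhi(\ell^2z^2)=(\sin z/z)^{2m}$.

Put $a=4\rho m+2$, and let $\cF_n$ consist of the $an$-local fields of the form
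$D^*F$, with $F$ local and symmetric. No bound is imposed on the radius or the norm
of $F$. Beyond the locality radius of $A$, each application of $L$ increases the
radius by at most $2\rho$. Since $p(L)D^*=D^*p(ADD^*)$ for polynomials $p$, the
operator $p_{Kn}(L)$ maps $\cF_n$ into $\cF_{Kn}$ for $K\ge2$ and large $n$.

\begin{lemma}\label{contract}
There is an integer $K\ge2$, which depends on $A$ only through $\kappa$, such that
$\|p_{Kn}(L)g\|\le K^{-1-s_1}\|g\|$ for all sufficiently large $n$ and all
$g\in\cF_n$.
\end{lemma}
\begin{proof}
Fix $K$, and take $g_n\in\cF_n$ of norm $1$ along a sequence $n\to\infty$. Put
$R=Kn$ and $h_n=p_R(L)g_n$. It suffices to show that, along a subsequence,
$\limsup\|h_n\|\le CK^{-\beta}$, with $C$ independent of $K$. By \eqref{LR}, for some
fixed $c_1$,
\[
   \|h_n\|^2\;\le\;CR^{-d}\sum_{x\in\La_\circ\cap B_{c_1R}}|h_n(x)|^2 .
\]

The operator $\varPhi(\bar L)$ is the convolution with a matrix valued function
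$\psi$. Its symbol is entire and of exponential type at most $C$, because $\varPhi$
grows at most like $\exp(C|t|^{1/2})$ in the complex plane and the symbol of $\bar L$
is quadratic. By ellipticity, $|\widehat\psi(k)|\le C(1+|k|)^{-2m}$ for real $k$.
Hence, $\psi$ is continuous and, by the Paley--Wiener theorem, supported in a fixed
ball.

Truncate $g_n$ to $B_{c_2R}$, where $c_2$ is fixed and so large that neither
$p_R(L)$ nor the convolution with $\psi(\cdot/R)$ sees the truncation from
$B_{c_1R}$. By \eqref{LR}, the truncated fields converge weakly to some $g$, along a
subsequence. Corollary~\ref{calculus} gives $h_n\to\psi*g$ on $B_{c_1}$. The
functions
\[
    H_n(t)\;=\;R^{-d}\sum_{x\in\La_\circ}\psi\big((t-x)/R\big)\,g_n(x)
\]
have the same limit: $H_n(Rt)\to(\psi*g)(t)$, pointwise and boundedly on $B_{c_1}$.

Now, $H_n$ is locally derived with radius $CR$. By \eqref{LR}, its mean square on
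$B_{c_1R}$ is at most $C$ times its mean square on $\RR^d$. With
Lemma~\ref{uniform}, we obtain
\[
   \limsup\|h_n\|^2\;\le\;C\limsup\int(1+R|k|)^{-4m}\dd\gh_{g_n}(k)
   \;\le\;CK^{-2\beta}. \qedhere
\]
\end{proof}

Let $\cL_r$ be the space of symmetric $r$-local bond fields, and let
$\cG_r\subset\cL_r$ consist of the fields $Dq$ with $q$ symmetric and
$(r-\rho)$-local. Given a large radius $r_0$, put
\[
  |F|_s=\max\Big(\|F\|,\,\sup_{j\ge0}2^{js}\dist(F,\cL_{2^jr_0})\Big),\qquad
  |w|'_s=\max\Big(\|w\|,\,\sup_{j\ge0}2^{js}\dist(w,\cG_{2^jr_0})\Big),
\]
with distances in $L^2(\varXi)$. In these norms, the small divisors cause no loss.

\begin{prop}\label{linear}
For all sufficiently large $r_0$, one has $|TF|'_s\le C_1|F|_s$, where $C_1$ is
independent of $r_0$ and depends on $A$ only through $\kappa$.
\end{prop}
\begin{proof}
First, let $F\in\cL_r$ with $r\ge r_0$. Put $n_j=K^j\lceil r\rceil$, $g_{-1}=D^*F$,
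and
\[
   g_j=p_{n_j}(L)\,g_{j-1},\qquad q_j=\frac{1-p_{n_j}(L)}{L}\,g_{j-1}
   \qquad(j\ge0).
\]
The quotient is a polynomial in $L$, so $q_j$ is symmetric and $an_j$-local. For
polynomials $f$, stability gives
$\|Df(L)\|\le\kappa^{-1/2}\sup_{[0,\ell^2]}\sqrt t\,|f(t)|$, and this extends to
continuous $f$. With \eqref{filter} and by taking adjoints, we get
\[
  \|g_0\|\le C\|F\|/n_0,\qquad \|Dq_0\|\le C\|F\|,\qquad
  \|Dq_j\|\le Cn_j\|g_{j-1}\|\quad(j\ge1).
\]
Since $g_0\in\cF_{n_0}$, Lemma~\ref{contract} yields
$\|g_j\|\le K^{-j(1+s_1)}\|g_0\|$, and hence $\|Dq_j\|\le CK^{-js_1}\|F\|$. The
identity $L(q_0+\dots+q_j)=D^*F-g_j$ shows that $TF=\sum_jDq_j$. Consequently,
\[
    \dist(TF,\cG_R)\;\le\;C(r/R)^{s_1}\|F\|\qquad\text{for all }R\ge r .
\]

A general $F$ with $|F|_s\le1$ is a sum of fields $F_j\in\cL_{2^jr_0}$ with
$\|F_j\|\le C2^{-js}$. Since $s<s_1$,
\[
  \dist(TF,\cG_{2^nr_0})\;\le\;C\sum_{j\le n}2^{-(n-j)s_1-js}+C\sum_{j>n}2^{-js}
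  \;\le\;C2^{-ns}. \qedhere
\]
\end{proof}

\section{Relaxing Delone dynamical systems: Abstract setting}\label{abs}

We first pass from strains to displacements.

\begin{lemma}\label{sup}
Let $s'>d/2$. If $|w|'_{s'}<\infty$, then $w=Dq$ for a unique continuous symmetric
field $q$, and $\|q\|_\infty\le C(r_0,s')\,|w|'_{s'}$.
\end{lemma}
\begin{proof}
Let $q$ be symmetric and $r$-local, with $r$ large. By the Poincar\'e inequality and
\eqref{LR}, its averages over $B_t(x)$ and $B_{2t}(x)$ differ by at most
$Ct^{1-d/2}r^{d/2}\|Dq\|$, for $\rho\le t\le4cr$. Summing over dyadic $t$, we see that
values of $q$ at distance at most $cr$ differ by at most $Cr^{d/2}\log r\,\|Dq\|$. By
symmetry and linear repetitivity, $q$ takes the value $-q(x)$ within distance $cr$
of $x$. Thus,
\[
   \|q\|_\infty\;\le\;Cr^{d/2}\log r\;\|Dq\| .
\]
Now, $w=\sum_jDq_j$, with $q_j$ symmetric and $2^jr_0$-local, and
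$\|Dq_j\|\le C2^{-js'}|w|'_{s'}$. So, $\sum_jq_j$ converges uniformly. Finally, a
continuous field with $Dq=0$ is constant, and it vanishes if it is symmetric.
\end{proof}

Put $\delta=\min\big(\delta_0,\kappa/2,1/(2C_1)\big)$. This number depends on $A$
only through $\kappa$.

\begin{prop}\label{nonlin}
Let $Q\colon\varXi\times E\to E$ be local in the first variable and
$\delta$-Lipschitz in the second, with $Q(-\La,\iota e)=\iota Q(\La,e)$. Consider the
equation
\begin{equation}\label{eq}
     D^*\big(ADy-Q(Dy)\big)\;=\;0 .
\end{equation}
\begin{itemize}
\item[\rm (a)] For each matrix $M$, there is a unique continuous symmetric field
$q_M$ such that $y_M(x)=Mx+q_M(\La-x)$ solves \eqref{eq} on every $\La\in\Om$. With
respect to uniform convergence, $q_M$ depends continuously on $M$ and $Q$, as long as
the locality radius of $Q$ stays bounded.
\item[\rm (b)] If $y$ solves \eqref{eq} on some $\La\in\Om$ and $Dy$ is bounded, then
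$y-y_M$ is constant for some $M$.
\end{itemize}
\end{prop}
\begin{proof}
(a): Let $r_0$ also exceed the locality radii of $A$, $Q$ and $[M]$. For
$Dy=[M]+w$ with $w\in\cG$, Eq.~\eqref{eq} says that $w$ is a fixed point of
\[
    \varPsi(w)\;=\;T\big(Q([M]+w)-A[M]\big).
\]
This map contracts $\cG$ by a factor $\frac12$. So, it has a unique fixed point,
which is continuous in $(M,Q)$ as an element of $L^2(\varXi)$.

For $w\in\cG_r$ and $r\ge r_0$, the argument of $T$ lies in $\cL_r$. The Lipschitz
bound and Proposition~\ref{linear} thus give
\[
    |\varPsi(w)|'_s\;\le\;C_1\big\|Q([M])-A[M]\big\|+\tfrac12|w|'_s .
\]
Balls for $|\cdot|'_s$ are closed in $L^2(\varXi)$. Hence, the fixed point has finite
norm $|\cdot|'_s$, locally uniformly in $(M,Q)$, and Lemma~\ref{sup} provides $q_M$.
By continuity, the equation holds at every point of $\varXi$. For $d/2<s'<s$, one has
$|w|'_{s'}\le\|w\|^{1-s'/s}(|w|'_s)^{s'/s}$. Applied to the difference of two fixed
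points, this and Lemma~\ref{sup} give the continuous dependence.

(b): For every $M$, Lemma~\ref{flat} applies to $w=y-y_M$, with $G=Q(Dy)-Q(Dy_M)$.
Let $M_R$ be the linear part of the best affine approximation of $y$ on $B_R$. As $y$
is Lipschitz, the $M_R$ are bounded, and so are the fields $q_{M_R}$. With $M=M_R$,
the lemma gives
\[
    Z_1(y,\theta R)\;\le\;\theta^{3/2}Z_1(y,R)+C'
\]
for large $R$, where $C'$ does not depend on $R$. Iterate this from the radius
$\theta^{-n}R$ and let $n\to\infty$. Since $Z_1(y,R)=O(R)$, we get $Z_1(y,R)\le2C'$.

It follows that $|M_R-M_{2R}|=O(1/R)$. So, along $R=2^n$, the $M_R$ converge to some
$M$, with error $O(1/R)$. Consequently, $Z_0(y-y_M,R)$ is bounded for large $R$. The
first inequality of Lemma~\ref{flat}, iterated in the same way, shows that it
vanishes.
\end{proof}

We can now state the abstract result. For a continuous bond field $e^\circ$, let
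$\|W-V\|$ be the supremum of $|W'-V'|+|W''-V''|$ over a fixed neighbourhood of the
graph of $e^\circ$.

\begin{theorem}\label{main}
Let $\Om$ be self-similar and centrosymmetric, with property\/ {\rm (H)}. Let $V$ be
a symmetric interaction, and let $e^\circ$ be a continuous symmetric bond field such
that $V''(e^\circ)$ is stable. Then, for every sufficiently small $\eta>0$, the
following assertions hold.
\begin{itemize}
\item[\rm (a)] Let $W$ be a symmetric interaction with $\|W-V\|\le\eta$. Every
equilibrium $y$ of $W$, on any $\La\in\Om$, with $\sup|Dy-e^\circ|\le\eta$ has the form
\[
      y(x)\;=\;t+Mx+q(\La-x),
\]
with a vector $t$, a matrix $M$ and a continuous function $q$ on $\varXi$.
\item[\rm (b)] Suppose that $e^\circ=[M^\circ]+Dq^\circ$, with $q^\circ$ continuous and
symmetric, and that $D^*V'(e^\circ)=0$. Among the symmetric interactions of any given
locality radius, all $W$ close enough to $V$ have such an equilibrium, on each
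$\La\in\Om$ and for each $M$ close enough to $M^\circ$.
\item[\rm (c)] If $\Om$ has pure point diffraction and $M$ in\/ {\rm (a)} is
invertible, the hull of $\sum_{x\in\La}\delta_{y(x)}$ is strictly ergodic and has pure
point diffraction. If $\Om$ has continuous eigenfunctions, so does this hull.
\end{itemize}
\end{theorem}
\begin{proof}
Let $V''(e^\circ)$ be stable with constant $2\kappa$, and let $\delta$ belong to
$\kappa$. Take $\eta\le\delta/3$ so small that the tube $|e-e^\circ|\le4\eta$ lies in
the fixed neighbourhood, and that $|V''(e)-V''(e^\circ)|\le\delta/3$ on it. Choose a
symmetric local field $e^1$ with $|e^1-e^\circ|\le\eta$. Then, $A=V''(e^1)$ is local
and stable with constant $\kappa$.

Let $\pi$ be the nearest point projection of $E$ onto the ball of radius $3\eta$
around $e^1(\La)$, and put $Q(e)=A\pi(e)-W'(\pi(e))$. This function is
$\delta$-Lipschitz and satisfies the assumptions of Proposition~\ref{nonlin}. If
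$|Dy-e^\circ|\le\eta$, Eq.~\eqref{eq} is the equilibrium equation of $W$.

(a): This is now part (b) of Proposition~\ref{nonlin}.

(b): For $W=V$, uniqueness gives $q_{M^\circ}=q^\circ$. By continuous dependence,
$|Dy_M-e^\circ|\le\eta$ when $(W,M)$ is close to $(V,M^\circ)$.

(c): By \cite[Thm.~4]{BL}, a deformation \eqref{deform} of the Dirac combs of $\Om$
preserves minimality, unique ergodicity and pure point diffraction, and in this
situation also the continuity of eigenfunctions. Apply this to a continuous extension
of $M^{-1}q$ to $\Om$, and then apply the affine map.
\end{proof}

\noindent{\sc Remark}.
In part (a), $e^\circ$ need not be close to the ideal bonds. With $W=V$ and
$e^\circ=Dy$, we see that every stable equilibrium whose bond field is a continuous
symmetric function on $\varXi$ has the stated form.

\section{Model sets and their relaxation}\label{mod}

Let $\KK$ be a real quadratic field with conjugation $z\mapsto z'$, and let
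$\Ga\subset\KK^d$ be a finitely generated group of rank $2d$. Write $x^\star$ for the
coordinatewise conjugate of $x$. Then, $\{(x,x^\star):x\in\Ga\}$ is a lattice in
$\RR^{2d}$. Its dual arises in the same way from a group $\Ga^\circ\subset\KK^d$. We
allow linear changes of coordinates in both factors.

\begin{definition}
A\/ {\em symmetric quadratic model set} is a Delone set that is a finite disjoint
union
\[
    \La_h\;=\;\bigcup_i\big(t_i+\{x\in\Ga: x^\star+h\in P_i\}\big)
\]
with the following properties. The $P_i$ are $d$-dimensional convex polytopes with
vertices in $\Ga^\star$, and $h$ lies on no hyperplane spanned by points of
$\Ga^\star$. Moreover, $t_{\bar\imath}=-t_i$ and $P_{\bar\imath}=x_0^\star-P_i$, for
some involution $i\mapsto\bar\imath$ and some $x_0\in\Ga$.
\end{definition}

The hull of $\La_h$ is minimal and independent of $h$, and it has pure point spectrum
with continuous eigenfunctions \cite{Sch,BG}. It is centrosymmetric, since
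$-\La_h=\La_{x_0^\star-h}$. The vertex sets of the Ammann--Beenker and Ammann--Kramer
tilings are examples with a single window, the projection of a unit cube of dimension
$4$ or $6$, see \cite[Ch.~7]{BG}. The Penrose tiling is treated in the next section.

\begin{fact}\label{inflation}
If there is a single window $P$, the hull is self-similar.
\end{fact}
\begin{proof}
Choose a unit $\lambda>1$ of $\KK$ with $\lambda\Ga=\Ga$ and $0<\lambda'<1$. Let $z$
lie in the relative interior of a face $S$ of $P$, possibly $P$ itself. For
$t\in(1-\lambda')S$ near $(1-\lambda')z$, the set $\lambda'P+t$ is a neighbourhood of
$z$ within $P$. Such a $t$ can be found in $\Ga^\star$, because the vertices of $S$ lie
in $\Ga^\star$ and $\ZZ[\lambda']$ is dense in $\RR$. By compactness,
$P=\lambda'P+J^\star$ for a finite $J\subset\Ga$. Thus,
$\La_{\lambda'h}=\lambda\La_h+J$, and we can take $\varTheta\La=\lambda\La+J$.
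\end{proof}

Let $\cP$ be the linear span of the indicator functions of those convex polytopes whose
facets lie in hyperplanes spanned by points of $\Ga^\star$. Put
$\check f(\xi)=\int f(z)e^{2\pi i\xi\cdot z}\dd z$. Below, $\sum'$ denotes the sum over
$k\in\Ga^\circ$ with $0<|k|\le\eps$, as $\eps\to0$.

\begin{lemma}\label{poly}
For $f\in\cP$, one has
\[
  {\sum}'\,|\check f(k^\star)|^2=O(\eps^2)\qquad\text{and}\qquad
  {\sum}'\,|\check f(k^\star)+\check f(-k^\star)|^2=O(\eps^4).
\]
\end{lemma}
\begin{proof}
For $v\in\KK^d$, the numbers $z=v\cdot k$ lie in a finitely generated subgroup of
$\KK$, on which $|zz'|$ is bounded below for $z\ne0$. So, the conjugates of those $z$
that arise from $|k|\le\eps$ are separated by at least $1/(C\eps)$, and
\begin{equation}\label{oned}
   \sum_{z\ne0}|z'|^{-2}=O(\eps^2).
\end{equation}
Likewise, $|k^\star|^{-1}=O(\eps)$ for $k\neq0$.

It suffices to consider $f=1_P$. By the divergence theorem,
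$\check f(k^\star)=\sum_S I_S(k)$, where $S$ runs through the facets of $P$, with outer
normals $\nu_S$, and
\[
    I_S(k)\;=\;\frac{k^\star\cdot\nu_S}{2\pi i\,|k^\star|^2}
    \int_S e^{2\pi ik^\star\cdot z}\dd z .
\]
Repeating this step along the flags of faces of $S$ bounds the integral by a finite sum
of terms $C\prod_{l<d}(1+|(v_l\cdot k)'|)^{-1}$. Here,
$v_1^\star,\dots,v_{d-1}^\star\in\KK^d$ is a basis of the direction of $S$ that is
adapted to the flag. Complete it by some $v_d^\star\in\KK^d$. The $d$ numbers
$v_l\cdot k$ determine $k$.

The prefactor of $I_S$ is $O(\eps)$ if $v_d\cdot k=0$, and $O(|(v_d\cdot k)'|^{-1})$
otherwise. By \eqref{oned}, its square contributes $O(\eps^2)$ when summed over the last
coordinate. If $k^\star$ is not normal to $S$, the other coordinates do not all vanish,
and summing over them gives a second factor $O(\eps^2)$. So, these $k$ contribute
$O(\eps^4)$ to $\sum'|I_S|^2$, while the normal ones contribute $O(\eps^2)$.

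If $k^\star$ is normal to $S$, choose $x\in\Ga$ with $x^\star$ in the hyperplane of $S$.
The integrand is then constant and equal to
\[
   e^{2\pi ik^\star\cdot x^\star}\;=\;e^{-2\pi ik\cdot x}\;=\;1+O(\eps).
\]
The prefactor is odd in $k$, so $I_S(k)+I_S(-k)=O(\eps/|k^\star|)$. The squares of these
terms sum to $O(\eps^4)$.
\end{proof}

\begin{prop}\label{H}
For a symmetric quadratic model set and a symmetric local bond field $F$, one has
$\gh_{D^*F}(B_\eps)=O(\eps^6)$.
\end{prop}
\begin{proof}
Let $f$ be a local function. At the point $t_i+x$, it takes the value $f_i(x^\star+h)$,
where $f_i$ is a combination of indicators of intersections of $\Ga^\star$-translates of
the windows. Thus, $f_i\in\cP$. By the diffraction formula for weighted model sets
\cite[Ch.~9]{BG},
\[
   \gh_f=\sum_{k\in\Ga^\circ}|a_f(k)|^2\,\delta_k,\qquad
   a_f(k)={\rm const}\cdot\sum_j e^{-2\pi ik\cdot t_j}\check f_j(k^\star).
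\]
Lemma~\ref{poly} gives $\sum'|a_f|^2=O(\eps^2)$.

Suppose that $f$ is even, that is, $f(-\La)=f(\La)$. Then,
$f_{\bar\jmath}(x_0^\star-z)=f_j(z)$ almost everywhere, and so
$\check f_{\bar\jmath}(k^\star)=e^{-2\pi ik\cdot x_0}\check f_j(-k^\star)$. All phase
factors are $1+O(\eps)$. Pairing $j$ with $\bar\jmath$, we get
$\sum'|a_f|^2=O(\eps^4)$ from the two parts of the lemma.

We may assume that $F_b(\La)=0$ for $b\notin\La$. The comb of $g=D^*F$ is then
$\sum_{x,b}F_b(x)(\delta_{x+b}-\delta_x)$. Hence,
\[
   a_g(k)\;=\;\sum_b(e^{-2\pi ik\cdot b}-1)\,a_{F_b}(k)
   \;=\;-2\pi i\,a_\varSigma(k)\,k+O\Big(|k|^2\sum_b|a_{F_b}(k)|\Big),
\]
where $\varSigma=\sum_bF_b\otimes b$ is the stress tensor. Since $F$ is symmetric,
$\varSigma$ is even. Both terms thus contribute $O(\eps^6)$, and $a_g(0)=0$.
\end{proof}

It remains to see that stable pair potentials exist.

\begin{lemma}\label{korn}
There is a radius $\rho_1$ such that, for $\rho\ge\rho_1$ and finitely supported $u$,
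\[
   \sum_x|Du(x)|^2\;\le\;C\sum_x\sum_{|b|\le\rho_1}\big(b\cdot(Du)_b(x)\big)^2 .
\]
\end{lemma}
\begin{proof}
Let each ball of radius $r$ contain $d+1$ affinely independent points of $\La$, and put
$\rho_1=10r$. Let $Y_x$ be the part of the right-hand sum that comes from the cluster
$\La\cap B_{5r}(x)$. It only vanishes on infinitesimal rigid motions. There are finitely
many clusters, so $u$ is within $CY_x^{1/2}$ of such a motion $l_x$ on the cluster. For
$|x-\tilde x|\le4r$, the difference $l_x-l_{\tilde x}$ and its derivative are therefore
bounded by $C(Y_x+Y_{\tilde x})^{1/2}$ near $x$.

Glue the $l_x$ with a partition of unity subordinate to the balls $B_{2r}(x)$. The result
is a compactly supported $v$ whose symmetric gradient has squared $L^2$ norm at most
$C\sum Y_x$. Korn's inequality gives the same bound for $\nabla v$, hence for
$\sum_x|\nabla l_x|^2$, and hence for $\sum_x|Du(x)|^2$.
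\end{proof}

\begin{theorem}\label{model}
Let $d\in\{2,3\}$, and let $\Om$ be the hull of a self-similar symmetric quadratic model
set. Then, $\Om$ has property\/ {\rm (H)}, and Theorem~$\ref{main}$ applies.

In particular, there are $\rho,\eta>0$ and a non-empty $C^2$-open set of radial pair
potentials of a fixed finite range, for each of which the following holds. Every
$\La\in\Om$ has equilibria $y$ with $|D(y-\id)|\le\eta$. For each of them, $y(\La)$ is a
pure point diffractive Delone set, whose hull is strictly ergodic with continuous
eigenfunctions.
\end{theorem}
\begin{proof}
Proposition~\ref{H} gives (H) with $\beta=3>1+d/2$.

Take $\rho>2\rho_1$, and consider potentials that vanish beyond $\rho/2$. For small
$\eta$, all interacting pairs of $y(\La)$ then come from bonds of $\La$. Choose $\phi$
with $\phi'=0$ and $\phi''\ge0$ at the finitely many interatomic distances up to $\rho$,
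and with $\phi''>0$ at those up to $\rho_1$. Then, $y=\id$ is an equilibrium, and it is
stable by Lemma~\ref{korn}. Now, apply Theorem~\ref{main} with $e^\circ=[\id]$, and use
Fact~\ref{round}. The matrix $M$ is invertible since $|M-\id|\le C\eta$.
\end{proof}

\section{Example: The Penrose tiling}\label{pen}

Let $\zeta=e^{2\pi i/5}$ and $\tau=(1+\sqrt5\,)/2$. Put $\Ga=(1-\zeta)\ZZ[\zeta]$, with
the $\star$-map given by $\zeta\mapsto\zeta^2$, so that $\Ga^\star=\Ga$. By de Bruijn's
theorem \cite{dB}, the vertex set of a generic rhombic Penrose tiling has the form
$\La_h$, with $(t_1,\dots,t_4)=(1,2,-2,-1)$ and
\[
   P_i\;=\;\Big\{\sum_{j=0}^4z_j\zeta^j:0\le z_j\le1,\ \sum_jz_j=i\Big\}-t_i .
\]
These pentagons have their vertices in $\Ga^\star$, and $P_{5-i}=-P_i$. The vertex set
locally determines the tiling and the index $i$ of each vertex, and the usual inflation by
$\tau$ makes the hull self-similar \cite{dB,BG}. So, Theorem~\ref{model} applies.

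Here, the reference set need not be given in advance. Consider an edge-to-edge tiling of
the plane by arrowed quadrilaterals that obeys the matching rules. Suppose that the edge
vectors of each tile are sufficiently close to those of one of the Penrose rhombi, in one
of its ten orientations. Straightening all tiles gives a complete, simply connected flat
surface, and hence a Penrose tiling of the plane. If the original vertices are in
equilibrium for one of the potentials of Theorem~\ref{model}, they thus have pure point
diffraction.

\smallskip

We now show that the symmetry of the interaction cannot be dropped.

\begin{theorem}\label{counter}
On the Penrose hull, there are quadratic interactions $V_\eps$, with a stable Hessian that
is independent of $\eps$, and equilibria $y_\eps$ with $|D(y_\eps-\id)|=O(\eps)$, such that
the following holds for all small $\eps\neq0$. The hull of $y_\eps(\La)$ is uniquely
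ergodic, all Bragg peaks lie on one line, and the diffraction is not pure point.
\end{theorem}
\begin{proof}
Define $b_1,b_2\in\Ga$ by $b_1^\star=\zeta-1$ and $b_2^\star=\zeta^{-1}-1$. They form a
$\ZZ[\tau]$-basis of $\Ga$. The rhombus $\{s_1b_1^\star+s_2b_2^\star:0\le s_i\le1\}$ lies in
$P_1$, and it selects a subset $\La_0$ of the vertices of index $1$. For each integer $n$,
exactly one integer $j$ moves $j+n\tau'$ into a given half-open interval of length $1$.
Thus, $\La_0$ is labelled by $n=(n_1,n_2)\in\ZZ^2$, with neighbours at bounded distance. The
internal coordinates are the fractional parts $s_i=\{h_i+n_i\tau'\}$, where
$h=h_1b_1^\star+h_2b_2^\star$. Put
\[
    \sigma(n)\;=\;s_1+s_2-\{s_1+s_2\}\;\in\;\{0,1\}.
\]

Both $\La_0$ and $\sigma$ are locally derived. Indeed, the sides of the rhombus and its
diagonal $s_1+s_2=1$ are parallel to edges of $P_1$, and $\Ga^\star$ is dense in these lines.
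Near each of its boundary points, each corresponding half-plane thus agrees with a
$\Ga^\star$-translate of $P_1$ or of its complement. Also, finite intersections of such
translates provide arbitrarily small neighbourhoods of any point. By compactness, the two
halves of the rhombus are finite Boolean combinations of these translates, up to boundaries.

Let $\hat x$ be the point of $\La_0$ nearest to $x$, with ties broken lexicographically. Fix
a unit vector $v$, and let $\nabla_i$ be the forward difference in $n_i$. In terms of
$u=y-\id$, define $V_\eps$ by the energy
\[
  \sum_{n\in\ZZ^2}\big(|\nabla_1u(n)-\eps\sigma(n)v|^2
  +|\nabla_2u(n)+\eps\sigma(n)v|^2\big)
  +\sum_{x\notin\La_0}|u(x)-u(\hat x)|^2 .
\]
For large $\rho$, this is an interaction. It is stable because the ends of each bond are
joined by boundedly many of these springs.

Choose functions $S_i(n_i)$ with $\nabla_iS_i=s_i$, and put
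\[
    u(n)=\eps\,\big(S_1(n_1)-S_2(n_2)\big)\,v,\qquad u(x)=u(\hat x).
\]
With $f=\{s_1+s_2\}$, the two vectors in the first sum become $\eps(f-s_2)v$ and
$\eps(s_1-f)v$. Their discrete divergence vanishes, because $f$ only depends on $n_1+n_2$.
So, $y_\eps=\id+u$ is an equilibrium with strain $O(\eps)$.

Internal coordinates are continuous on $\varXi$, compare \cite[Lemma~5]{BL}, and hence so is
$Dy_\eps$. By Fact~\ref{round}, the transversal of the hull of $y_\eps(\La)$ is thus
identified with $\varXi$, with the same orbit relation. This gives unique ergodicity.

Let $k$ be an eigenvalue. Restrict an eigenfunction of modulus $1$ to the part of the
transversal that belongs to $\La_0$. Up to null sets, this is the torus with coordinates
$(s_1,s_2)$. The step $n_1\mapsto n_1+1$ is the translation by
$(\tau-\tau'+\nabla_1s_1)\,b_1+\eps s_1v$. Fix a typical $s_2$ and absorb the coboundary
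$\nabla_1s_1$. This yields a measurable function $\psi$ of modulus $1$ on the circle with
\[
    \psi(s+\tau')\;=\;e^{2\pi i(t\{s\}+t_0)}\,\psi(s),\qquad t=\pm\eps\,k\cdot v .
\]

Following von Neumann \cite{vN}, we show that $t=0$. Along the Fibonacci numbers $N$, the
quotient $\psi(s+N\tau')/\psi(s)$ tends to $1$ in measure. It equals $e^{2\pi ig_N(s)}$, where
$g_N$ is linear with slope $tN$ on each of $N$ arcs. If $t\ne0$, the set where
$\dist(g_N,\ZZ)<\xi$ has measure at most $2\xi(1+2/|t|)$, which is a contradiction for small
$\xi$.

Each Bragg peak is an eigenvalue, and therefore lies on the line $k\cdot v=0$. If the
diffraction were pure point, the autocorrelation would be invariant under all translations
along $v$. This is impossible, as it has an isolated atom at $0$.
\end{proof}

\section{Topological conjugacy and further aspects}\label{fur}

In general, a deformation \eqref{deform} only gives a factor of the original system
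\cite{BL}. For the equilibria of Theorem~\ref{model}, the factor map is injective. Indeed,
suppose that $\La$ and $\La'$ have the same image, and let $x\in\La$ and $x'\in\La'$ be sent to
the same point. Then, $\La-x=\La'-x'$ by Fact~\ref{round}. So, the two values of $q$ agree,
whence $x=x'$ and $\La=\La'$. The relaxed hull is thus topologically conjugate to $M\Om$. In
particular, it is non-periodic, and its eigenvalues are the images of the ideal ones under the
inverse transpose of $M$.

\smallskip

For quadratic interactions, no smallness is needed, since $Q$ in Proposition~\ref{nonlin} is
then independent of $e$. Take the sum of $|e_b|^2$ over the edges of one of our three tilings.
We obtain that each linear function is within bounded distance of a harmonic function on the
edge graph. Up to constants, these are all Lipschitz harmonic functions. In particular, the
simple random walk on the Penrose graph differs from a martingale by a uniformly bounded term.

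\smallskip

Two cases remain open. One is that of model sets without inflation, where a substitute for
Lemma~\ref{uniform} is needed. The other is that of general non-symmetric interactions. There,
Lemma~\ref{poly} suggests that finitely many Hadwiger invariants of the equilibrium stress
decide whether the diffraction stays pure point, but we have not proved this.

\end{document}
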